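\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{specialtheorem}{Theorem}
\renewcommand{\thespecialtheorem}{\Alph{specialtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\Pp}{\mathcal P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Degenerations of Yamabe metrics]{Degenerations of Yamabe Metrics and Static Vacuum Limits without a Non-Collapse Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
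\setcounter{section}{-1}

\section{Introduction}

Anderson [An1] showed that, under natural conditions, a degenerating sequence of Yamabe metrics on a 3-manifold has a blow-up limit which is a non-flat static vacuum solution. His theorem assumes that the sequence does not collapse on any scale. We remove this assumption, and prove instead that asymptotically all of the relevant curvature energy lies in regions which are non-collapsed on the scale of their curvature.

We recall the setting. Let $g$ be a unit volume Yamabe metric on a closed oriented 3-manifold $M$, with Ricci curvature $r$, scalar curvature $s$ and trace-free Ricci curvature $z$. The linearization $L$ of the scalar curvature has adjoint
\begin{equation}
L^*h=D^2h-\Delta h\cdot g-h\cdot r .
\end{equation}
Decompose $z=\xi+L^*f$ with $L(\xi)=0$, and put $u=1+f$. There is a second $L^2$ orthogonal decomposition $z=z^T+z^N$, in which $L(z^T)$ is constant and $z^N$ is the image under $L^*$ of a function of mean value zero. The tensor $-z^T$ is the formal gradient of the Einstein--Hilbert action on the space of Yamabe metrics. The \emph{static vacuum Einstein equations} for a pair $(g,u)$ are
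\begin{equation}\label{static}
u\,r=D^2u,\qquad \Delta u=0 .
\end{equation}

Let $\{g_i\}$ be a sequence of such metrics with $s_{g_i}\ge -s_o>-\infty$. The main result of [An1], Theorem A(II) there, produces a non-flat, locally defined solution of \eqref{static} as a blow-up limit under three hypotheses:
\begin{itemize}
\item[(i)] $\vol B_x(a)\ge\nu_oa^3$ for all $x$ and all $a\le\operatorname{diam}(M,g_i)$, where $\nu_o>0$;
\item[(ii)] $\int_M|z^T_{g_i}|^2\le K$;
\item[(iii)] $\int_{U_{\delta_o}}|z_{g_i}|^2\to\infty$, where $U_{\delta_o}=\{|u_i|/\sup|u_i|\ge\delta_o\}$ and $\delta_o>0$.
\end{itemize}
The role of (i) is explained in [An1, \S4.1]. The pair $(g_i,u_i)$ solves \eqref{static} only up to an error which is bounded in $L^2$, and this bound is lost when a collapsed ball is unwrapped. For this reason some form of (i) is regarded there as essential. The sequel [An2] deals with collapse by working instead with minimizers of a perturbed functional, which satisfy an elliptic system. We know of no earlier result for general sequences of Yamabe metrics that dispenses with a lower volume bound.

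Write $B_R$ for the ball of radius $R$ about $0\in\mathbb R^3$, and $\delta$ for the Euclidean metric.

\begin{definition}
Let $u_i$ be smooth functions on Riemannian 3-manifolds $(M_i,g_i)$, and let $\kappa>0$. Points $y_i\in M_i$ with $u_i(y_i)\neq0$ form a \emph{$\kappa$-static sequence} if there are scales $\rho_i\to0$ and \emph{embeddings} $\varphi_i:B_1\to M_i$, $\varphi_i(0)=y_i$, such that a subsequence of
$$\big(\rho_i^{-2}\varphi_i^*g_i,\ u_i\circ\varphi_i/u_i(y_i)\big)$$
converges strongly in $L^{2,2}(B_1)$ to a smooth solution $(g,u)$ of \eqref{static} with
$$u>0,\qquad \tfrac12\delta\le g\le2\delta,\qquad \int_{B_1}|r|^2dV\ge\kappa .$$
\end{definition}

The limit is thus non-flat, and it is reached without passing to covering spaces.

\begin{specialtheorem}
There is an absolute constant $\kappa_o>0$ with the following property. Let $\{g_i\}$ be unit volume Yamabe metrics on a closed oriented 3-manifold $M$, with $s_{g_i}\ge-s_o>-\infty$. Suppose that {\rm(ii)} and {\rm(iii)} hold, or more generally that
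\begin{equation}\label{hypA}
\int_M u_i^2|z_{g_i}|^2\Big/\int_M\big(|L^*u_i|^2+u_i^2\big)\longrightarrow\infty .
\end{equation}
Then there is a $\kappa_o$-static sequence $\{y_i\}$ with $|z_{g_i}|(y_i)\to\infty$.
\end{specialtheorem}

The base points in [An1] are found by a careful inductive choice. The next result shows that points which are typical for the measure $u^2|z|^2dV$ will do. It does not involve the Yamabe condition. For any metric and function, set
\begin{equation}
\E=|u\,r-D^2u|^2+(\Delta u)^2+u^2 .
\end{equation}

\begin{specialtheorem}
For every $\eta>0$ there is $\kappa=\kappa(\eta)>0$ with the following property. Let $(M_i,g_i)$ be arbitrary closed Riemannian 3-manifolds, and $u_i\not\equiv0$ smooth functions such that
\begin{equation}\label{hypB}
\int_{M_i}u_i^2|z_{g_i}|^2\Big/\int_{M_i}\E_i\longrightarrow\infty .
\end{equation}
Then for large $i$ there are sets $A_i\subset M_i$ with
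$$\int_{A_i}u_i^2|z_{g_i}|^2\ge(1-\eta)\int_{M_i}u_i^2|z_{g_i}|^2,$$
such that every sequence $y_i\in A_i$ is $\kappa$-static.
\end{specialtheorem}

As in [An1], the limits are locally defined. We do not assert that $y_i\in U_{\delta_o}$. This is part of the simplified statement in the introduction of [An1], but not of its precise form; see Theorem 3.10 and Remark 3.16(ii) there. By Theorem B, static sequences can be found in $U_{\delta_o}$ whenever that set carries a fixed fraction of $\int u^2|z|^2$.

The proof considers all blow-ups at once. In \S1--\S2 we cover $\{u\ne0\}$ by immersed coordinate balls, weighted essentially by their energy, and pass to a limiting probability measure. Almost every ball converges to an exact solution of \eqref{static}. Since the $M_i$ are closed, the divergence of a natural vector field on these solutions has mean zero. A class of limits can therefore be excluded by finding a vector field with positive divergence on it. We do this for flat limits in \S3 and for collapsed limits in \S4. The theorems are deduced in \S5.

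The closest result in spirit is that of Cheeger--Tian [CT], who bound the curvature energy of collapsed regions in Einstein 4-manifolds by writing it as a divergence. Proposition \ref{noP} plays the role of their comparison between the curvature scale and the energy. Their estimates are not available here, since the equation holds only up to an $L^2$ error and gives no control of the metric near $\{u=0\}$. Immersed harmonic charts come from Petersen--Wei--Ye [PWY], and their limiting pseudogroups from Fukaya [F]. Lemma \ref{conv} is Anderson's strong convergence argument [An1, Thm.~3.4], cf.\ [An3]. The averaging is a form of the mass transport principle [BS], [AL], used for manifolds in [AB]. The local identities for a Killing field in \S4.3 are classical and, without twist, go back to Weyl. Reiris [Re] uses them to study collapsed ends of exact static solutions.

\section{Background Material}

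Throughout, $C$ denotes absolute constants, $B(p,a)$ is a Euclidean ball, and $B_x(a)$ is a geodesic ball. We write $L^{k,p}$ for the Sobolev space with $k$ derivatives in $L^p$, and
$$w=|\nabla u| .$$
We use freely the embeddings $L^{2,2}\subset L^{1,6}\subset C^{1/2}$ in dimension 3, and the formula
\begin{equation}\label{Rm}
\begin{split}
R(A,B)Z={}&r(B,Z)A-r(A,Z)B+\la B,Z\ra r(A)-\la A,Z\ra r(B)\\
&-\tfrac s2\big(\la B,Z\ra A-\la A,Z\ra B\big).
\end{split}
\end{equation}

\subsection{}
Fix a small absolute constant $\varepsilon_o\le10^{-3}$. It is restricted further only in the proof of Lemma \ref{center}.

\begin{definition}
A \emph{chart of scale $a$} at $x\in M$ is a local diffeomorphism $\pi:B_{1000}\to M$ with $\pi(0)=x$, such that the Cartesian coordinates are harmonic for $h=a^{-2}\pi^*g$ and
$$\|h-\delta\|_{C^0}+\|\partial^2h\|_{L^2}\le\varepsilon_o .$$
Let $\varrho(x)$ be the supremum of the scales $a\le1$ of charts at $x$.
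\end{definition}

Charts need not be injective. By dilation, charts at $x$ exist on all scales below $\varrho(x)$. On a closed smooth manifold, $\inf\varrho>0$.

Let $\pi,\pi'$ be charts whose scales differ by at most $2\%$, and suppose $\pi(p)=\pi'(p')$ with $p,p'\in\bar B_R$, $R\le100$. Path lifting gives a unique local homothety $\gamma:B_{3R}\to B_{6R}$ with $\pi'\circ\gamma=\pi$ and $\gamma(p)=p'$. We call it a \emph{transition}, or a \emph{deck map} if $\pi=\pi'$. Deck maps which agree at one point coincide. The components of a transition are harmonic, so transitions are uniformly bounded in $C^{2,1/2}$ on compact subsets. Any local homothety satisfies
\begin{equation}\label{isom}
\partial_k\partial_l\gamma^m=\Gamma^n_{kl}\,\partial_n\gamma^m-(\Gamma'^{\,m}_{pq}\circ\gamma)\,\partial_k\gamma^p\partial_l\gamma^q .
\end{equation}

\begin{lemma}\label{mult}
Let $N$ be the largest number of points that a fiber of the chart $\pi$ has in $B_{100}$. Then for each $q\in B_{10}$, the fiber through $q$ has at least $N/C$ points in $B(q,\frac12)$.
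\end{lemma}

\begin{proof}
Let $p_1,\dots,p_N\in B_{100}$ lie in one fiber. Let $\gamma_j,\gamma_j'$ be the deck maps with $\gamma_j(p_j)=p_1$ and $\gamma'_j(p_1)=p_j$. The points $o_j=\gamma_j(q)$ lie in $B_{220}$, so for at least $N/C$ indices they lie within $\frac14$ of one of them, say $o$. Since $\gamma_j'(o_j)=q$, the corresponding points $\gamma_j'(o)$ lie in $B(q,\frac12)$. They are distinct, and belong to the fiber through $q$.
\end{proof}

\subsection{}
Small, almost flat charts can be assembled into a large one.

\begin{lemma}\label{glue}
Let $(M_i,g_i,x_i)$ be closed pointed 3-manifolds, $a>0$ and $\epsilon_i\to0$. Suppose each point of $B_{x_i}(0.95)$ is $\pi(0)$ for a local diffeomorphism $\pi:B_a\to M_i$ with $\|\pi^*g_i-\delta\|_{L^{2,2}}\le\epsilon_i$. Then for large $i$ there are local diffeomorphisms $\Pi_i:B_{0.9}\to M_i$, $\Pi_i(0)=x_i$, such that $\Pi_i^*g_i\to\delta$ in $L^{2,2}$ and the Cartesian coordinates are harmonic for $\Pi_i^*g_i$.
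\end{lemma}

\begin{proof}
Call a compact convex set $D$, with $0\in D\subset\bar B_{0.93}$, developable if there are local diffeomorphisms $\Pi_i$ on a fixed neighborhood of $D$ with $\Pi_i^*g_i\to\delta$ in $L^{2,2}_{loc}$ and $\dist(\Pi_i(0),x_i)\to0$. Small balls are developable. We claim that if $D$ is developable, $p\in D$, and $D'$ is another such convex set with $D'\setminus D\subset B(p,a/8)$, then $D'$ is developable.

Let $O$ be a small convex neighborhood of $D$, and let $\pi_i:B_a\to M_i$ be the given map centered at $\Pi_i(p)$. On $O\cap B(p,a/2)$ we may lift, and write $\Pi_i=\pi_i\circ\gamma_i$ with $\gamma_i(p)=0$. Lifting in the opposite direction shows that $\gamma_i$ is bi-Lipschitz on interior balls of uniform size. Hence \eqref{isom} gives $\partial^2\gamma_i\to0$ in $L^{1,2}_{loc}$. So there are Euclidean isometries $I_i$, with $I_i(p)=0$, such that $\gamma_i-I_i\to0$ in $L^{3,2}_{loc}$. Let $\chi$ be a cutoff supported in $B(p,a/2)$ and equal to 1 on $B(p,a/4)$. Replacing $\Pi_i$ near $p$ by $\pi_i\circ(\chi I_i+(1-\chi)\gamma_i)$ gives the required maps on $O\cup B(p,a/4)$. This proves the claim.

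For small $h=h(a)$, a ball $\bar B_R$ can be cut down to a subset of $B_{R-h/2}$ by removing finitely many caps of height $h$, one at a time. Applying the claim finitely often shows that $\bar B_{0.93}$ is developable. Finally, solve the Dirichlet problem for $\Pi_i^*g_i$ on $B_{0.92}$, with the Cartesian coordinates as boundary values. By elliptic estimates, the resulting maps tend to the identity in $L^{3,2}_{loc}$. Compose $\Pi_i$ with their inverses, and with translations tending to zero.
\end{proof}

\subsection{}
The following compactness result is applied in charts, where there is no collapse.

\begin{lemma}\label{conv}
Let $h_i$ be the rescaled metrics of charts, and let $v_i>0$ be smooth functions on $B_{100}$ with $v_i(0)=1$. Then
\begin{equation}\label{harn}
\|v_i\|_{L^{2,2}(B_{95})}\le C\big(1+\|\Delta v_i\|_{L^2(B_{100})}\big).
\end{equation}
If $v_ir_{h_i}-D^2v_i\to0$ and $\Delta v_i\to0$ in $L^2(B_{100})$, then a subsequence converges strongly in $L^{2,2}(B_{90})$ to a real-analytic solution $(g,u)$ of \eqref{static}. The limit satisfies $C^{-1}\le u\le C$, has absolute bounds on each derivative, and satisfies
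\begin{equation}\label{sup}
\sup_{B_7}|D^2u|\le C\|D^2u\|_{L^2(B_8)} .
\end{equation}
\end{lemma}

\begin{proof}
The Harnack inequality with right side in $L^2$ [GT, Thms.~8.17, 8.18] gives $\sup v_i\le C(\inf v_i+\|\Delta v_i\|_{L^2(B_{100})})$ on $B_{98}$. Since $\Delta=h_i^{kl}\partial_k\partial_l$, the interior estimate [GT, Thm.~9.11] gives \eqref{harn}.

For the second statement, pass to a weak $L^{2,2}$ limit $(g,u)$. The convergence is strong in $C^0\cap L^{1,4}$. Thus $h_i^{kl}\partial_k\partial_l(v_i-u)\to0$ in $L^2$, and so $v_i\to u$ in $L^{2,2}_{loc}$. It follows that $r_{h_i}\to D^2u/u$ in $L^2_{loc}$. In harmonic coordinates,
$$h^{kl}\partial_k\partial_lh_{mn}=-2r_{mn}+Q(h,\partial h),$$
with $Q$ quadratic in $\partial h$. The same argument therefore gives $h_i\to g$ in $L^{2,2}_{loc}$. In these coordinates \eqref{static} is an analytic elliptic system, which gives the regularity.

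Finally, $T=D^2u=u\,r$ is trace-free, and
\begin{equation}\label{curl}
\nabla_kT_{lm}-\nabla_lT_{km}=\la R(\partial_k,\partial_l)\nabla u,\partial_m\ra .
\end{equation}
By \eqref{Rm}, the curl and divergence of $T$ are linear in $T$, with uniformly smooth coefficients. This is an elliptic system, and \eqref{sup} follows.
\end{proof}

\section{Initial Estimates and the Limit Measure}

\subsection{}
Let $(M,g)$ be closed, and suppose that $0$ is a regular value of $u$, possibly not attained. Put $\Lambda=2\cdot10^4$ and
\begin{equation}\label{t}
t(x)=\min\Big\{\dist(x,\{u=0\}),\ \inf_{y}\big(\dist(x,y)+\tfrac\Lambda2\varrho(y)\big)\Big\},\qquad \ell=t/\Lambda .
\end{equation}
Then $t$ is 1-Lipschitz and $\ell\le\varrho/2$.

Choose a maximal set $\V\subset\{u\neq0\}$ for which the balls $B_c(\ell(c)/5)$, $c\in\V$, are disjoint. The balls $B_c(\ell(c)/2)$ cover $\{u\ne0\}$. Put $U_c=B_c(\ell(c))$, and write $c\sim c'$ if $c\neq c'$ and $U_c\cap U_{c'}\neq\emptyset$. Fix a chart $\pi_c$ of scale $\ell(c)$ at $c$, let $N_c$ be its multiplicity as in Lemma \ref{mult}, and set
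$$g_c=\ell(c)^{-2}\pi_c^*g,\qquad u_c=u\circ\pi_c/u(c)>0,\qquad t_c=t\circ\pi_c/\ell(c).$$

Packing in the charts shows that the graph $(\V,\sim)$ has degree at most $C$, and that the sets $\pi_c(B_{100})$ have overlap at most $C$. Each of these sets is covered by the $U_{c'}$ with $c'$ within graph distance $C$ of $c$. If $c'\sim c$ or $c'=c$, Lemma \ref{mult} shows that $N_c\vol U_{c'}$ is comparable to $\ell(c)^3$. Hence neighboring points have comparable $N_c$.

Let $\Pp\subset\V$ be the set of $c$ for which the Euclidean average of $|\nabla u_c|$ over $B_1$ is at most $1/(2\Lambda)$. Near $\{u=0\}$, $t$ is the distance to this set and $tw/|u|\to1$. So $\Pp$ is finite. Define
$$m_c=\frac{u(c)^2}{\ell(c)N_c},\qquad E_c=\int_{\pi_c(B_{100})}\E,\qquad \omega_c=\int_{U_c}\big(|D^2u|^2+\E\big)+m_c1_{\Pp}(c).$$
The weights $\omega_c$ are positive and summable. By scaling and Lemma \ref{mult}, with chart integrals taken in the metric $g_c$,
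\begin{gather}
\int_{B_{100}}\big(|u_cr-D^2u_c|^2+(\Delta u_c)^2+\ell(c)^4u_c^2\big)\le E_c/m_c,\label{err}\\
C^{-1}\int_{U_c}|D^2u|^2\le m_c\int_{B_2}|D^2u_c|^2\le m_c\int_{B_{100}}|D^2u_c|^2\le\int_{\pi_c(B_{100})}|D^2u|^2 .\label{en}
\end{gather}
Together with \eqref{harn}, these give
\begin{equation}\label{om}
\omega_c\le C(m_c+E_c).
\end{equation}

Let $\{\phi_c\}$ be the partition of unity on $\{u\neq0\}$ obtained by normalizing the functions $(1-\dist(\cdot,c)/\ell(c))_+$. Fix a cutoff $0\le\beta\le1$ supported in $B_3$ and equal to 1 on $B_2$. On $\pi_c^{-1}(U_c)$ put
$$\zeta_c(p)=N_c\,\beta(p)\Big/\sum_{\pi_c(q)=\pi_c(p)}\beta(q),\qquad \tilde\phi_c=\zeta_c\cdot\phi_c\circ\pi_c ,$$
and extend both by zero. The sum of $\zeta_c$ over a fiber above $U_c$ is $N_c$. By Lemma \ref{mult}, $\zeta_c\le C$ and $\tilde\phi_c$ is $C$-Lipschitz. Also $\tilde\phi_c\ge C^{-1}$ on $B_{0.6}$.

For a vector field $W$ on $M$, define its \emph{lift} $W_c=\ell(c)^4u(c)^{-2}\pi_c^*W$ and its \emph{flux}
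$$\Phi_W(c,c')=\int_M\vartheta_{cc'}(W)\,dV,\qquad\vartheta_{cc'}=\phi_{c'}d\phi_c-\phi_cd\phi_{c'} .$$
The flux is antisymmetric and depends only on $W$ in $U_c\cap U_{c'}$. Summing over fibers gives
\begin{equation}\label{flux}
\begin{gathered}
\Phi_W(c,c')=m_c\int\zeta_c\,(\pi_c^*\vartheta_{cc'})(W_c),\\
\sum_{c'\sim c}\Phi_W(c,c')=\int_Md\phi_c(W)=m_c\int d\tilde\phi_c(W_c).
\end{gathered}
\end{equation}

\subsection{}
Since $us=\Delta u+\tr(u\,r-D^2u)$, we have
\begin{equation}\label{uz}
|D^2u-u\,z|^2\le C\E .
\end{equation}
Thus \eqref{hypB} is equivalent to
\begin{equation}\label{hyp}
\int_{M_i}\E_i\Big/\int_{M_i}|D^2u_i|^2\longrightarrow0 .
\end{equation}
From here to the end of \S4, we fix a sequence satisfying \eqref{hyp} for which $0$ is a regular value of each $u_i$. We also fix a non-principal ultrafilter. All limits in $i$, and the phrase ``for almost all $i$'', refer to it. The lemmas of \S1 hold for such limits with the same proofs, and no subsequences are needed.

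Let $\mu_i$ be the probability measure on $\V_i$ proportional to the weights $\omega_c$. Let $\Omega$ be the ultraproduct of the $\V_i$: its points are sequences $c=(c_i)$, two being identified if they agree for almost all $i$. We use Loeb's theorem [Lo]: the formula
$$\mu\Big(\prod A_i\Big)=\lim\mu_i(A_i),\qquad A_i\subset\V_i,$$
extends to a countably additive probability measure on the $\sigma$-algebra generated by such sets. Limits of maps from $\V_i$ to a fixed compact metric space are measurable, and $\int\lim F_i\,d\mu\le\lim\int F_i\,d\mu_i$ for $F_i\ge0$. The objects below are Borel functions of countably many such limits, hence measurable. For $c,c'\in\Omega$, expressions such as $N_c$ or $\omega_{c'}/\omega_c$ denote limits in $[0,\infty]$. We write $\Pp=\prod\Pp_i$.

The set $\Omega$ inherits a graph structure. A subset is \emph{saturated} if it is a union of connected components. Properly color the edges of each $\V_i$ with a fixed finite set of colors. Each color defines an involution of $\V_i$, and hence of $\Omega$. The component of $c$ consists of the points $\iota c$, where $\iota$ ranges over the countably many compositions of these involutions. Since $\iota$ is a bijection of $\V_i$, and $\sum E_c\le C\int\E$,
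\begin{equation}\label{markov}
\int\frac{\omega_{\iota c}}{\omega_c}\,d\mu\le1,\qquad\int\frac{E_{\iota c}}{\omega_c}\,d\mu=0,\qquad \mu(\iota A)=\int_A\frac{\omega_{\iota c}}{\omega_c}\,d\mu .
\end{equation}
The last formula holds for measurable $A$ on which the ratio is finite. It is clear for sets $\prod A_i$ on which the ratio is bounded, and follows in general by uniqueness of extension.

Call $c\in\Omega$ \emph{good} if $E_{c'}/m_{c'}=0$ for all $c'$ in its component. For good $c$, \eqref{err} and Lemma \ref{conv} show that $(g_{c_i},u_{c_i})$ converges strongly to a static vacuum solution on $B_{90}$, and that $\ell(c_i)\to0$. We call this solution the \emph{limit at $c$}. When $c$ is understood, we denote it by $(g,u)$, and write $t$ and $\tilde\phi$ for the limits of $t_{c_i}$ and $\tilde\phi_{c_i}$. For a function $P$ on the limit, put
$$[P]_c=\int\tilde\phi\,P\,dV .$$

\begin{lemma}\label{good}
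Almost every $c$ is good. For good $c$ and $c'\sim c$, one has $\omega_c/m_c\le C$ and $C^{-1}\le m_{c'}/m_c\le C$.
\end{lemma}

\begin{proof}
If $E_c/m_c=0$, both estimates follow from \eqref{om}, the bound $C^{-1}\le u\le C$, and the comparability of $\ell$ and $N_c$ at neighboring points. By \eqref{markov}, almost every $c$ has $E_{c'}/\omega_c=0$ for all $c'$ in its component. Then \eqref{om} gives $\omega_c/m_c\le C$, so $E_{c'}/m_c=0$ for all such $c'$. Induction on the graph distance from $c$ now gives $E_{c'}/m_{c'}=0$.
\end{proof}

Let $\Omega_0$ and $\Omega_1$ be the sets of good points with flat and non-flat limit, respectively. The limits at neighboring points are analytic, and are related on an open set by a limit of transitions. So both sets are saturated. The goal of \S3--\S4 is the following.

\begin{theorem}\label{main}
Almost every $c\in\Omega$ lies in $\Omega_1$ and has $N_c<\infty$.
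\end{theorem}

\subsection{}
On $\Omega^+=\Omega_1\cup(\Omega_0\cap\Pp)$ we have $0<\omega_c/m_c\le C$. Indeed, on a non-flat limit $D^2u$ does not vanish identically near the origin. Define the $\sigma$-finite measure
$$d\nu=(m_c/\omega_c)\,d\mu\quad\text{on }\Omega^+ .$$
Then $\nu(\Pp\cap\Omega^+)\le1$, and by \eqref{markov},
\begin{equation}\label{nu}
\nu(\iota A)=\int_A\frac{m_{\iota c}}{m_c}\,d\nu\qquad\text{if }A,\ \iota A\subset\Omega^+ .
\end{equation}

\begin{lemma}[Mass transport]\label{mtp}
Let $S\subset\Omega^+$ be measurable. Let $F$ be a measurable function on ordered pairs of neighbors in $S$, such that $F(c,c')=-(m_{c'}/m_c)F(c',c)$ and $\sum_{c'}|F(c,c')|$ is $\nu$-integrable. Then
$$\int_S\sum_{c'}F(c,c')\,d\nu=0 .$$
The same holds for measurable $S\subset\Omega$ with $(\omega,\mu)$ in place of $(m,\nu)$, provided the antisymmetry holds when $0<\omega_{c'}/\omega_c<\infty$, and $F(c,c')=0$ when $\omega_{c'}/\omega_c=0$.
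\end{lemma}

\begin{proof}
Let $\iota$ be the involution of one color. The set of $c\in S$ with $\iota c\in S\setminus\{c\}$ is $\iota$-invariant. By \eqref{nu}, the substitution $c\mapsto\iota c$ turns the integral of $F(c,\iota c)$ over this set into its negative. Now sum over the colors. For the second statement, use \eqref{markov} on the subset where the ratio lies in $(0,\infty)$. The ratio is finite almost everywhere.
\end{proof}

A measurable family of Lipschitz vector fields $W^c$, on the balls $B_5$ of the limits, is \emph{natural} if it transforms under all limits of transitions in the same way as the lifts of a single field. This is so if $W^c$ is given by a local formula in $(g,u)$, and in other data preserved by limit transitions, which is multiplied by $b^2a^{-4}$ when $(g,u)$ is replaced by $(a^2g,bu)$.

\begin{proposition}\label{div}
Let $S\subset\Omega_1$ be measurable and saturated. If $W^c$ is a natural family on $S$ with $\int_S\sup_{B_5}|W^c|\,d\nu<\infty$, then
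$$\int_S[\dv W^c]_c\,d\nu=0 .$$
\end{proposition}

\begin{proof}
Put $F(c,c')=\lim\int\zeta_{c_i}(\pi_{c_i}^*\vartheta_{c_ic_i'})(W^c)$. This pairs $W^c$ with a weak$^*$ limit of bounded forms. So it is measurable, and at most $C\sup|W^c|$ in absolute value.

Fix $c$. Use a Borel section $U_{c_i}\to B_2$ of $\pi_{c_i}$ to push $u(c_i)^2\ell(c_i)^{-4}W^c$ down to a field $W_i$ on $U_{c_i}$. Let $c'=c$ or $c'\sim c$. Every point of $B_3\cap\pi_{c'_i}^{-1}(U_{c_i})$ is the image of a point of the section under a transition. Transitions are precompact in $C^1$, so naturality implies that on this set the lift of $W_i$ differs from $W^{c'}$ by $o(1)$, uniformly. By \eqref{flux},
$$F(c,c')=\lim\Phi_{W_i}(c_i,c_i')/m_{c_i},\qquad F(c',c)=\lim\Phi_{W_i}(c_i',c_i)/m_{c_i'},$$
and $\sum_{c'}F(c,c')=\int d\tilde\phi(W^c)=-[\dv W^c]_c$. Now apply Lemma \ref{mtp}.
\end{proof}

\section{Non-Flatness of the Blow-Ups}

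In this section we prove that $\mu(\Omega_0)=0$. On a flat limit $D^2u=0$, so $w$ is constant.

\subsection{}
We first show that on a flat limit, $t$ behaves as a distance function.

\begin{lemma}\label{ray}
Let $c\in\Omega_0$ and $x_i\in\pi_{c_i}(B_5)$. Then Lemma \ref{glue} applies to $(M_i,t(x_i)^{-2}g_i,x_i)$, and there are points $x_i'$ with
$$\dist(x_i,x_i')=0.8\,t(x_i),\qquad t(x_i')/t(x_i)\to0.2 .$$
On $B_5$ the limit $t$ satisfies $|\nabla t|=1$ almost everywhere, and $\Delta t\le 5/(2t)$ as a distribution.
\end{lemma}

\begin{proof}
On $B_{x_i}(0.95\,t(x_i))$ we have $t\ge t(x_i)/20$. This ball is therefore covered by the $U_{c'}$ with $c'$ within bounded graph distance of $c$. All these points have flat limits, with strong convergence. Composing their charts with normal coordinates of the limit metrics verifies the hypothesis of Lemma \ref{glue}. The restriction of $\Pi_i$ to $B_{1/2}$ gives a chart of scale $t(x_i)/2000\to0$. Hence
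\begin{equation}\label{big}
\tfrac\Lambda2\varrho(x_i)\ge5\,t(x_i)\quad\text{for almost all }i .
\end{equation}

By \eqref{t}, we can choose $y_i$ to be either a zero of $u_i$ at distance $t(x_i)$ from $x_i$, or a point with
$$\dist(x_i,y_i)+\tfrac\Lambda2\varrho(y_i)\le(1+o(1))\,t(x_i).$$
Suppose $\dist(x_i,y_i)\le0.8\,t(x_i)$. Then the second case holds, and $\frac\Lambda2\varrho(y_i)\le(1+o(1))t(y_i)$. But $y_i$ lies in $U_{c'_i}$ for some $c'\in\Omega_0$, so this contradicts \eqref{big} at $y_i$. We may therefore take $x_i'$ on a minimizing geodesic from $x_i$ to $y_i$.

The functions $t\circ\Pi_i/t(x_i)$ converge to a 1-Lipschitz function on $B_{0.9}$. It equals 1 at the origin and $0.2$ at some point $p'$ with $|p'|=0.8$. It is thus touched from above at the origin by $0.2+|\cdot-p'|$, which has unit gradient and Laplacian $5/2$ there. Near $x_i$, the maps $\pi_{c_i}$ and $\Pi_i$ are related by lifts converging to a homothety. So at each point of $B_5$, $t$ has a smooth upper support function with unit gradient and Laplacian $5/(2t)$. This gives the last statement.
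\end{proof}

\begin{proposition}\label{noP}
$\mu(\Omega_0\cap\Pp)=0$.
\end{proposition}

\begin{proof}
On $\{u_i\ne0\}$ set
$$\psi=(|u|-3tw)_+,\qquad W=-\psi^2t^{-3}\nabla t .$$
Let $c\in\Omega_0$. Since $|\nabla t_{c_i}|\le1$ and the limit has $|\nabla t|=1$, these gradients converge strongly in $L^2(B_5)$. Hence the lifts of $W$ converge in $L^1(B_5)$ to the field given by the same formula. On the limit, $\la\nabla\psi,\nabla t\ra\le w-3w\le0$ where $\psi>0$. By Lemma \ref{ray},
\begin{equation}\label{divA}
\dv W\ge\big(3-\tfrac52\big)\psi^2t^{-4}\quad\text{as a distribution.}
\end{equation}

If $c\notin\Pp$, then $w\ge1/(2\Lambda)$. On $B_5$ we then have $t\ge\Lambda-6$ and
\begin{equation}\label{3tw}
u\le1+6w\le(2\Lambda+6)w<3tw,
\end{equation}
so that $\psi=0$. The bounded function $F(c,c')=\lim\Phi_W(c_i,c_i')/m_{c_i}$ therefore vanishes unless both $c$ and $c'$ lie in $\Pp$. Apply Lemma \ref{mtp} on $\Omega_0\cap\Pp$, which has finite $\nu$-measure. By \eqref{flux} and \eqref{divA}, the set
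$$Z=\{c\in\Omega_0:[\psi^2t^{-4}]_c>0\}\subset\Omega_0\cap\Pp$$
is null.

Now let $c\in\Omega_0\cap\Pp$, so that $u=1$ and $tw\le\frac12$ at the origin. Apply Lemma \ref{ray} with $x_i=c_i$. In the large flat chart, the limit of $u$ is affine. At the limit of the points $x_i'$ we therefore have $u\ge0.6$ and $3tw\le0.3$, so $\psi>0$ there. Choosing $c'$ with $x_i'\in B_{c'_i}(\ell(c_i')/2)$, we find $c'\in Z$. Thus the component of every point of $\Omega_0\cap\Pp$ meets $Z$. By \eqref{nu}, $\Omega_0\cap\Pp$ is null.
\end{proof}

\subsection{}
The remaining flat limits have non-constant affine potential. They are excluded by linearizing the equations.

\begin{proposition}\label{noflat}
$\mu(\Omega_0)=0$.
\end{proposition}

\begin{proof}
By \eqref{markov} and Proposition \ref{noP}, almost every $c\in\Omega_0$ satisfies $c\notin\Pp$, together with $\omega_{c'}/\omega_c<\infty$ and $E_{c'}/\omega_c=0$ for all $c'$ in its component. For such $c$, put
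$$a_i=(\omega_{c_i}/m_{c_i})^{1/2},\qquad T_i=D^2u_{c_i}/a_i .$$
By \eqref{en}, $T_i$ is bounded in $L^2(B_{100})$ and $\lim\int_{B_2}|T_i|^2\ge C^{-1}$. By \eqref{err}, $\tr T_i\to0$ and $u_{c_i}r/a_i-T_i\to0$ in $L^2$.

The Christoffel symbols and $\nabla u_{c_i}$ are bounded in $L^6(B_{90})$. Divide the identity \eqref{curl} for $D^2u_{c_i}$ by $a_i$. It shows that the curl of $T_i$, taken in the flat limit metric, is bounded in $L^{3/2}$, hence locally precompact in $L^{-1,2}$. The divergence of $T_i$ is a trace of the curl plus $d\tr T_i$, so it is also locally precompact in $L^{-1,2}$. Since the div--curl system is elliptic, $T_i$ converges strongly in $L^2_{loc}$ to a trace-free tensor $T\not\equiv0$.

On the limit put $x=u/w$ and $n=\nabla x$, a parallel unit field. In Euclidean coordinates, \eqref{Rm} and \eqref{curl} give
$$\partial_kT_{lm}-\partial_lT_{km}=x^{-1}\big((Tn)_l\delta_{km}-(Tn)_k\delta_{lm}+n_lT_{km}-n_kT_{lm}\big),\qquad\dv T=x^{-1}Tn .$$
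In particular $T$ is analytic, so $[\,|T|^2]_c>0$. For $\Theta(T)=T^2-\frac12|T|^2\id$ we compute
$$(\dv\Theta)_l=(\dv T)_mT_{lm}+T_{km}(\partial_kT_{lm}-\partial_lT_{km})=x^{-1}\big(|T|^2n-T^2n\big)_l .$$
Therefore
\begin{equation}\label{divB}
\dv\big(x\,\Theta(T)n\big)=|T|^2-|Tn|^2+\la\Theta(T)n,n\ra=\tfrac12|T|^2 .
\end{equation}

On $\{u_i\neq0\}$ define
$$W=\Theta(D^2u)\,\frac{u\nabla u}{\max(w,|u|/(3t))^2}.$$
Then $|W|\le Ct|D^2u|^2$, so $|\Phi_W(c,c')|\le C\min(\omega_c,\omega_{c'})$. By \eqref{3tw} and the strong convergence of $T_i$, the fields $a_i^{-2}W_{c_i}$ converge in $L^1(B_5)$ to $x\Theta(T)n$. Apply the second form of Lemma \ref{mtp} on $\Omega_0$, with $F(c,c')=\lim\Phi_W(c_i,c_i')/\omega_{c_i}$. By \eqref{flux} and \eqref{divB}, $\int_{\Omega_0}[\,|T|^2]_c\,d\mu=0$. The integrand is positive almost everywhere, so $\mu(\Omega_0)=0$.
\end{proof}

\section{Non-Collapse of the Blow-Ups}

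Let $\Omega_\infty=\{c\in\Omega_1:N_c=\infty\}$. This set is saturated, and it remains to prove that it is null.

\subsection{}
Fix a good point $c$, and let $G$ be the set of limits of deck maps $B_{30}\to B_{60}$ of the charts $\pi_{c_i}$, taking $R=10$ in \S1.1. It is a compact family of local isometries of the limit, preserving $u$. It is closed under composition and inversion of germs with source and target in $B_{10}$.

Local Killing fields of an analytic metric on a ball extend to the whole ball [N]. We use Cartan's theorem that a closed local subgroup of a local Lie group is a local Lie subgroup; see [Sa] for pseudogroups of isometries. It gives a Lie algebra $\mathfrak k$ of Killing fields annihilating $u$, such that the elements of $G$ near the identity are exactly the time-one maps of the small elements of $\mathfrak k$. A Killing field lies in $\mathfrak k$ precisely when its short-time flow is, near some point of $B_{10}$, a limit of local maps preserving the fibers of $\pi_{c_i}$. Consequently $\mathfrak k$ is preserved by limit transitions.

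\begin{lemma}\label{inj}
If $p\in\bar B_8$ is isolated in its orbit $Gp$, then $\pi_{c_i}$ is injective on a fixed ball about $p$ for almost all $i$.
\end{lemma}

\begin{proof}
Choose $\epsilon<1$ with $Gp\cap\bar B(p,\epsilon)=\{p\}$. Let $H_i$ be the finite set of deck maps which move $p$ by at most $\epsilon$. Every limit of elements of $H_i$ fixes $p$, so their maximal displacement of $p$ tends to 0. Hence $H_i$ is a finite group acting near $p$.

Let $d$ be the distance to $p$ in the limit metric. The $H_i$-invariant functions $d_i^2=|H_i|^{-1}\sum_{\gamma\in H_i}d^2\circ\gamma$ converge to $d^2$ in $C^1$ near $p$. For small $a$, the set $\{d\le2a,\ d_i\le a\}$ is thus invariant, and in normal coordinates it is bounded by a radial graph. By Brouwer's theorem each element of $H_i$ has a fixed point, and so is the identity. Two distinct points of $B(p,\epsilon/3)$ in one fiber would give a non-trivial element of $H_i$.
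\end{proof}

The next proof adapts the classical commutator argument of Zassenhaus to $L^{2,2}$ metrics.

\begin{lemma}\label{center}
If $N_c=\infty$, there are non-trivial deck maps $\alpha_i\to\id$. Moreover $\mathfrak k$ has a non-zero central element $X$, which may be chosen measurably in $c$.
\end{lemma}

\begin{proof}
For a deck map $\gamma$, put $v_\gamma=\gamma-\id$ and $|\gamma|=\sup_{B_1}|v_\gamma|$. An element of $G$ which is the identity on $B_1$ is the identity. So by compactness there is $\epsilon>0$ such that, for almost all $i$, $|\gamma|\le\epsilon$ implies $\|v_\gamma\|_{C^1(B_{25})}\le10^{-2}$. For such $\gamma$, \eqref{isom} gives
$$|\partial^2v_\gamma|\le C|\Gamma\circ\gamma-\Gamma|+C(|\Gamma|+|\Gamma\circ\gamma|)\,|\partial v_\gamma| .$$
We have $\|\partial\Gamma\|_{L^2}+\|\Gamma\|_{L^4}\le C\varepsilon_o$. Estimate the first term by integrating $\partial\Gamma$ along the embeddings $\id+\lambda v_\gamma$, $0\le\lambda\le1$. This yields $\|\partial^2v_\gamma\|_{L^2(B_{20})}\le C\varepsilon_o\|v_\gamma\|_{L^{2,2}(B_{20})}$. On the other hand,
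$$\|v_\gamma\|_{L^{2,2}(B_{20})}\le C\big(\|\partial^2v_\gamma\|_{L^2(B_{20})}+|\gamma|\big).$$
We fix $\varepsilon_o$ small enough to absorb the first term on the right. Since $v_\gamma$ is harmonic, it follows that
\begin{equation}\label{dbl}
\|v_\gamma\|_{C^2(B_{15})}\le C|\gamma| .
\end{equation}

By Lemma \ref{mult}, the number of deck maps with $\gamma(0)\in B_1$ tends to infinity. Two of them are therefore arbitrarily close, and so there are non-trivial deck maps with $|\gamma|\to0$. Let $\alpha_i$ minimize $|\gamma|$ among the non-trivial ones. We have
$$\alpha\gamma-\gamma\alpha=(v_\alpha\circ\gamma-v_\alpha)-(v_\gamma\circ\alpha-v_\gamma),$$
so \eqref{dbl} gives $|(\gamma\alpha_i)^{-1}\alpha_i\gamma|\le C|\alpha_i||\gamma|$. By minimality, $\alpha_i$ commutes with all $\gamma$ for which $|\gamma|$ is below a fixed threshold.

By \eqref{dbl}, $v_{\alpha_i}/|\alpha_i|$ converges in $C^1$ to a field $X\neq0$. For small $\lambda>0$, the powers $\alpha_i^{\lfloor\lambda/|\alpha_i|\rfloor}$ are Euler approximations to its time-$\lambda$ map, and converge to that map. So $X\in\mathfrak k$, and the flow of $X$ commutes with all elements of $G$ near the identity.
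\end{proof}

Let $S_1\subset\Omega_\infty$ be the set of points whose limit is \emph{of Kasner type}, meaning that the regular level surfaces of $u$ are intrinsically flat and $w$ is locally constant on them. By analyticity, $S_1$ is saturated.

If $\dim\mathfrak k\ge2$, Lemma \ref{center} gives two linearly independent commuting Killing fields tangent to the levels of $u$. They are pointwise independent on a dense open set, so $c\in S_1$. Thus for $c\in\Omega_\infty\setminus S_1$,
\begin{equation}\label{X}
\mathfrak k=\mathbb RX,\quad\text{and $X$ has no zeros in }\bar B_8 .
\end{equation}
To see the second statement, suppose $X(p)=0$. If $\gamma_j\in G$ and $\gamma_j(p)\to p$, a subsequence converges to some $\gamma$ fixing $p$. Then $\gamma^{-1}\gamma_j$ eventually belongs to the flow of $X$, so $\gamma_j(p)=p$. Hence $p$ is isolated in $Gp$, and Lemma \ref{inj} contradicts $\alpha_i\to\id$.

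\subsection{}
For $c\in\Omega_1$ and $\theta>0$, put
$$\theta_c=\sup_{B_7}|D^2u|,\qquad Z_\theta=\{c\in\Omega_1: c\in\Pp\text{ or }\theta_c>\theta\}.$$
By \eqref{sup} and \eqref{en}, $\theta_c^2\le C\sum\omega_{c'}/m_c$, where the sum is over $c'$ within graph distance $C$ of $c$. Thus \eqref{markov} gives
\begin{equation}\label{fin}
\int_{\Omega_1}\theta_c^2\,d\nu<\infty,\qquad\nu(Z_\theta)<\infty .
\end{equation}
By the definition of $\Pp$, there is an absolute constant $\theta_o>0$ such that
\begin{equation}\label{wlow}
w\ge1/(4\Lambda)\ \text{ on }B_7,\qquad\text{if }c\in\Omega_1\setminus Z_{\theta_o}.
\end{equation}
On any limit, the Bochner formula and the Gauss equation read
\begin{equation}\label{bochner}
\tfrac12\Delta w^2=|D^2u|^2+r(\nabla u,\nabla u),\qquad w^2K_\Sigma=\det(D^2u|_{T\Sigma})-r(\nabla u,\nabla u),
\end{equation}
where $K_\Sigma$ is the Gauss curvature of a regular level surface $\Sigma$.

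\begin{proposition}\label{S1}
$\nu(S_1)=0$.
\end{proposition}

\begin{proof}
Take $W=\frac12\nabla w^2=u\,r(\nabla u)$. Since $K_\Sigma=0$, \eqref{bochner} gives $|r(\nabla u,\nabla u)|\le\frac12|D^2u|^2$, and so $\dv W\ge\frac12|D^2u|^2$. As $W$ is parallel to $\nabla u$, we also have $|W|\le u|D^2u|^2/(2w)$. Hence $|W|\le C\theta_c^2$ off $Z_{\theta_o}$, while $|W|\le C$ always. By \eqref{fin}, Proposition \ref{div} applies and gives $\int_{S_1}[\,|D^2u|^2]_c\,d\nu=0$. The integrand is positive.
\end{proof}

\subsection{}
Now let $c\in\Omega_\infty\setminus S_1$. On $B_8$ put
$$f=|X|,\qquad e=X/f,\qquad b=\nabla\log f .$$
Call vectors orthogonal to $e$ horizontal, and let $J$ be rotation by $\pi/2$ in the horizontal plane. The fields $b$ and $\nabla u$ are horizontal. The Killing equation gives $\nabla_ee=-b$, and $\nabla_Ve=\tau JV$ for horizontal $V$, where the function $\tau$ is the twist. Both $b$ and $|\tau|$ depend only on $\mathfrak k$, so they may be used to build natural fields.

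Differentiating $e(u)=0$ gives
\begin{equation}\label{ee}
u\,r(e,e)=D^2u(e,e)=\la b,\nabla u\ra,\qquad u\,r(e,V)=D^2u(e,V)=-\tau\la\nabla u,JV\ra .
\end{equation}
The identity $\nabla^*\nabla X=r(X)$ gives the Kaluza--Klein formula $r(e,V)=f^{-2}\la\nabla(f^2\tau),JV\ra$, cf.\ [Be, Ch.~9]. Comparing with \eqref{ee},
\begin{equation}\label{twist}
uf^2\tau=\text{const}.
\end{equation}
So $\Omega_\infty\setminus S_1$ is the union of two saturated sets: $S_2$, where $\tau$ has no zeros, and $S_3$, where $\tau\equiv0$.

\begin{lemma}\label{b}
On $B_6$ one has $w|b|\le C$. If $c\in S_3$, then $|b|\le C$ on $B_6$.
\end{lemma}

\begin{proof}
By Riccati comparison, a positive function with $|f''|\le k^2f$ on $[-a,a]$ satisfies $|f'/f|(0)\le C(k+a^{-1})$. We apply this along geodesics, using $f>0$ from \eqref{X}.

Let $p\in B_6$ with $w(p)>0$. Within distance $w(p)/C$ of $p$, we have $w\ge w(p)/2$ and $|K_\Sigma|\le Cw(p)^{-2}$. Along the geodesic of $\Sigma$ through $p$ orthogonal to $X$, the field $X$ is a normal Jacobi field, so $f''=-K_\Sigma f$. This bounds the tangential part of $b$ by $C/w(p)$. The normal part satisfies the same bound by \eqref{ee}.

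If $\tau\equiv0$, the metric is locally a warped product with warping function $f$. For horizontal $V$, \eqref{Rm} then gives
\begin{equation}\label{hessf}
\nabla_V\nabla f=-fR(V,e)e=-f\big(r(V)+r(e,e)V\big).
\end{equation}
Thus $|f''|\le Cf$ along horizontal geodesics, which gives the second statement.
\end{proof}

\begin{proposition}\label{S2}
$\nu(S_2)=0$.
\end{proposition}

\begin{proof}
Let $W=\nabla w^2-w^2\nabla u/u$. By \eqref{static} and \eqref{bochner},
$$\dv W=2|D^2u|^2+w^4/u^2 .$$
This field is bounded, but need not be $\nu$-integrable. We cut it off by means of the scale-invariant function $\sigma=u|\tau|/w\in(0,\infty]$. Put $\chi_\epsilon=\min(1,\sigma/\epsilon)^2$. By \eqref{ee}, $\sigma\le u|D^2u|/w^2$. So $\chi_\epsilon\le C\theta_c^2/\epsilon^2$ off $Z_{\theta_o}$, and Proposition \ref{div} applies to $\chi_\epsilon W$.

By \eqref{twist}, $\nabla\log\sigma=-2b-\nabla w/w$. Using $|\nabla w|\le|D^2u|$, $|\la b,\nabla u\ra|\le|D^2u|$ and $w|b|\le C$, we obtain $|\la W,\nabla\log\sigma\ra|\le C\theta_c$. Hence
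$$\dv(\chi_\epsilon W)\ge\chi_\epsilon\big(w^4/u^2-C\theta_c1_{\{\sigma<\epsilon\}}\big).$$
By \eqref{wlow} there is $\theta\le\theta_o$, independent of $\epsilon$, such that $C\theta_c\le w^4/(2u^2)$ off $Z_\theta$. Therefore
$$\int_{S_2}[\chi_\epsilon w^4/u^2]_c\,d\nu\le C\int_{S_2\cap Z_\theta}[1_{\{\sigma<\epsilon\}}]_c\,d\nu .$$
As $\epsilon\to0$ the right side tends to 0, since $\sigma>0$ and $\nu(Z_\theta)<\infty$. The left side increases to $\int_{S_2}[w^4/u^2]_c\,d\nu$. This integrand is positive on non-flat limits.
\end{proof}

\begin{proposition}\label{S3}
$\nu(S_3)=0$.
\end{proposition}

\begin{proof}
{\bf Step I.} We construct the vector field. Put
$$Y=\nabla u+ub,\qquad W=u\big(|b|^2Y-2\la Y,b\ra b\big).$$
By Lemma \ref{b}, $|W|=u|b|^2|Y|\le C$. For horizontal $V$, \eqref{hessf} and \eqref{ee} give
\begin{equation}\label{db}
\begin{aligned}
\nabla_Vb&=-r(V)-r(e,e)V-\la b,V\ra b,\\
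\nabla_VY&=\la\nabla u-ub,V\ra b-\la b,\nabla u\ra V .
\end{aligned}
\end{equation}
Adding $\la\nabla_eY,e\ra=\la b,Y\ra$ to the horizontal trace of $\nabla Y$, we find $\dv Y=0$. Hence also $\dv(ub)=0$. Since $\nabla b$ is symmetric and $\la\nabla_bY,b\ra=-u|b|^4$,
\begin{equation}\label{divC}
\begin{split}
\dv W&=|b|^2\la\nabla u,Y\ra-2u\la\nabla_bY,b\ra\\
&=|b|^2\big(w^2+u\la b,\nabla u\ra+2u^2|b|^2\big)\ge\tfrac12w^2|b|^2 .
\end{split}
\end{equation}

We cut off $W$ by means of the scale-invariant function $q=u|b|/w$. Where $0<q<\infty$, \eqref{db} gives
\begin{equation}\label{dq}
\nabla\log q=\nabla u/u-b+O\big(|r|\,(u/w+1/|b|)\big).
\end{equation}
Let $\chi$ be smooth and non-decreasing, equal to 0 on $[0,1]$ and to 1 on $[2,\infty]$. For $\epsilon\le\frac14$, put $W_\epsilon=\chi(q/\epsilon)W$. As a function of $(\nabla u,b)$, this is homogeneous of degree 3 and smooth away from the origin. So $W_\epsilon$ is a natural $C^1$ field.

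\smallskip
{\bf Step II.} We show that $W_\epsilon$ is integrable. Let $\theta\le\theta_o$. If $c\in S_3\setminus Z_\theta$, then on $B_6$ we have $C^{-1}\le w/u\le C$, $|r|\le C\theta$ and $q\le C$. Recall that $\la b,\nabla u/u\ra=r(e,e)$. By \eqref{dq}, wherever $q\ge\epsilon$ the derivative of $\log q$ in the direction $-b/|b|$ is at least $\epsilon/C-C\theta/\epsilon$. Choose $\theta=\theta(\epsilon)$ so that this is at least $\epsilon/(2C)$.

Start at a point of $B_5$ where $q\ge\epsilon$, and follow $-b/|b|$ for length $\frac12$. A limit transition carries the endpoint into $B_2$ in the limit at some $c'$ within graph distance $C$, and it preserves $q$. If $c'\notin Z_\theta$, repeat. Each step increases $\log q$ by a definite amount, while $q\le C$ off $Z_\theta$. So the process reaches $Z_\theta$ after a number of steps bounded in terms of $\epsilon$.

Hence $W_\epsilon=0$ on $B_5$ unless $c$ lies within bounded graph distance of $Z_\theta$. The set of such $c$ has finite $\nu$-measure, by \eqref{fin}, \eqref{nu} and Lemma \ref{good}. Thus Proposition \ref{div} applies to $W_\epsilon$.

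\smallskip
{\bf Step III.} We estimate the term arising from the cutoff. At a point with $0<q\le\frac12$, rescale $g$ and $u$ so that $u=w=1$. Then $|b|=q$, $|W|\le2q^2$, and
$$W=q^2(\nabla u-b)-2r(e,e)b,\qquad\nabla\log q=\nabla u-b+O(|r|/q).$$
It follows that $\la W,\nabla\log q\ra\ge\frac14q^2-Cq|r|\ge-C|r|^2$. In the original normalization, this says $\la W,\nabla\log q\ra\ge-C|D^2u|^2$. Since $0\le(q/\epsilon)\chi'(q/\epsilon)\le C$, \eqref{divC} and Proposition \ref{div} give
$$\int_{S_3}\big[\chi(q/\epsilon)w^2|b|^2\big]_c\,d\nu\le C\int_{S_3}\big[\,|D^2u|^21_{\{\epsilon\le q\le2\epsilon\}}\big]_c\,d\nu .$$
By \eqref{fin} and dominated convergence, the right side tends to 0 with $\epsilon$. So $[w^2|b|^2]_c=0$ for almost every $c\in S_3$. By analyticity, either $w\equiv0$ or $b\equiv0$ for such $c$. In the first case the limit is flat by \eqref{static}, and in the second by \eqref{ee} and \eqref{db}. Since $S_3\subset\Omega_1$, it is null.
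\end{proof}

The measures $\mu$ and $\nu$ have the same null sets in $\Omega_1$. Lemma \ref{good} and Propositions \ref{noflat}, \ref{S1}, \ref{S2} and \ref{S3} therefore prove Theorem \ref{main}.

\section{Proofs of Theorems A and B}

For $(M,g,u)$ as in \S2.1, let $Q^k\subset\V$ be the set of $c$ with the following property: for some $a\in[1/k,1]$ and all $p\in\bar B_2$,
\begin{equation}\label{Q}
\pi_c\text{ is injective on }B(p,a),\qquad\int_{B(p,a)}|r_{g_c}|^2\ge1/k .
\end{equation}
These sets increase with $k$.

\begin{proposition}\label{unif}
For every $\eta'>0$ there is $k=k(\eta')$ such that, whenever $\int_M\E\le k^{-1}\int_M|D^2u|^2$,
$$\sum_{c\in Q^k}\omega_c\ge(1-\eta')\sum_{c\in\V}\omega_c .$$
\end{proposition}

\begin{proof}
Otherwise, let $(M_i,g_i,u_i)$ be a counterexample with $k=i$. This sequence satisfies \eqref{hyp}, and $\mu(\prod_iQ_i^k)\le1-\eta'$ for every $k$.

Let $c\in\Omega_1$ have $N_c<\infty$. The $G$-orbits of points of $\bar B_2$ have at most $N_c$ elements. By Lemma \ref{inj} and compactness, there is $a\in(0,1]$ such that, for almost all $i$, $\pi_{c_i}$ is injective on every ball $B(p,a)$ with $p\in\bar B_2$. The limit is analytic and non-flat, so $\int_{B(p,a)}|r|^2$ has a positive minimum over $p\in\bar B_2$. By strong convergence, $c\in\prod_iQ_i^k$ for some $k$. Theorem \ref{main} now shows that the increasing union of these sets has measure 1, a contradiction.
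\end{proof}

\begin{proof}[\bf Proof of Theorem B]
Suppose first that $0$ is a regular value of each $u_i$. Let $\epsilon_i^2$ be the ratio in \eqref{hyp}, and put
$$\hat Q_i^k=\{c\in Q_i^k:E_c\le\epsilon_i\omega_c\}.$$
Since $\sum E_c\le C\int\E_i$, the points removed carry at most a fraction $C\epsilon_i$ of the total weight. For large $i$ and $c\in\hat Q_i^k$, \eqref{om} gives
\begin{equation}\label{ret}
\omega_c\le Cm_c,\qquad E_c/m_c\le C\epsilon_i .
\end{equation}
By the Harnack inequality, \eqref{err} and \eqref{Q}, it follows for large $i$ that $\int_{B_3}|D^2u_c|^2\ge1/(Ck)$. Thus $\omega_c\le Ck\int_{\pi_c(B_{100})}|D^2u_i|^2$, by \eqref{en}. Taking $k=k(\frac12)$ and summing gives an absolute constant $C_1$ with
$$\sum_{c\in\V_i}\omega_c\le C_1\int_{M_i}|D^2u_i|^2\qquad\text{for large }i .$$

Now take $k=k(\eta/(2C_1))$, and let $A_i$ be the union of the $U_c$ with $c\in\hat Q_i^k$. The remaining balls cover $M_i\setminus A_i$ up to a null set. So $M_i\setminus A_i$ carries at most a fraction $\eta/2+o(1)$ of $\int|D^2u_i|^2$. By \eqref{uz}, the same is true for $\int u_i^2|z|^2$.

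Given $y_i\in A_i$, write $y_i=\pi_{c_i}(p_i)$ with $c_i\in\hat Q_i^k$ and $p_i\in B_2$. With $a_i$ as in \eqref{Q}, set
$$\varphi_i(x)=\pi_{c_i}(p_i+a_ix),\qquad\rho_i=a_i\ell(c_i).$$
The maps $\varphi_i$ are embeddings of $B_1$. By \eqref{ret}, \eqref{err} and Lemma \ref{conv}, $\rho_i\to0$ and a subsequence of the rescaled pairs converges strongly to a static vacuum solution with $u>0$. By \eqref{Q}, the limit has $\int_{B_1}|r|^2\ge k^{-2}$. So $\{y_i\}$ is $\kappa$-static with $\kappa=k^{-2}$.

In general, choose $d_i>0$ so that $\{|u_i|\le d_i\}$ carries a fraction $o(1)$ of $\int u_i^2|z|^2$. By Sard's theorem, choose a regular value $d_i'$ with $|d_i'|\le d_i/i$. Take it so small that replacing $u_i$ by $u_i-d_i'$ changes $\E_i$ and $u_i^2|z|^2$ by at most $\int\E_i$ in $L^1$. Apply the argument above to $u_i-d_i'$, and delete $\{|u_i|\le d_i\}$ from the resulting set $A_i$. Since $d_i'/u_i(y_i)\to0$, the two normalized potentials have the same limit.
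\end{proof}

\begin{proof}[\bf Proof of Theorem A]
The scalar curvatures of unit volume Yamabe metrics are bounded above by Aubin's inequality [An1, (0.4)], so $|s_{g_i}|$ is bounded. Let $\lambda=\int_Mu$. We use the identity
\begin{equation}\label{Lu}
L^*u=-\lambda\big(z^T+\tfrac s3g\big),
\end{equation}
cf.\ [An1, (2.10), (2.33)]. To verify it, note that $L^*1=-r$, and so $L^*u=-\xi-\frac s3g$. The difference of the two sides of \eqref{Lu} is therefore mapped by $L$ to a constant. This difference also equals $L^*(u-\lambda)-\lambda z^N$, which is the image under $L^*$ of a function of mean value zero. So it is orthogonal to itself, and vanishes.

Since $|\lambda|\le\sup|u|$, hypothesis (ii) and \eqref{Lu} bound the denominator in \eqref{hypA} by a fixed multiple of $\sup u_i^2$. The numerator is at least $\delta_o^2\sup u_i^2\int_{U_{\delta_o}}|z|^2$. Thus (ii) and (iii) imply \eqref{hypA}.

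Next, $\tr L^*u=-2\Delta u-su$ and $D^2u-u\,r=L^*u+\Delta u\cdot g$. Hence $\E\le C(|L^*u|^2+(1+s^2)u^2)$, and \eqref{hypA} implies \eqref{hypB}. Apply Theorem B with $\eta=\frac12$, and put $\kappa_o=\kappa(\frac12)$. Since $\int_{A_i}u_i^2|z|^2/\int_Mu_i^2\to\infty$, we may choose $y_i\in A_i$ with $|z_{g_i}|(y_i)\to\infty$.
\end{proof}

\section{Remarks on the Hypotheses}

For unit volume metrics, (i) forces a uniform bound on the diameter. It therefore excludes every sequence which develops a long thin part, as happens when cusps form. Theorem A allows such sequences, and also those which collapse on arbitrarily small scales near the points of curvature concentration.

Condition \eqref{hypA} requires neither a bound on $z^T$ nor degeneration on a fixed superlevel set of $|u|/\sup|u|$. It cannot be replaced by the bare condition $\int|z_{g_i}|^2\to\infty$. The sequences of [An1, \S6.1] degenerate and satisfy both (i) and (ii), but their non-flat blow-up limits solve \eqref{static} only with $u\equiv0$.

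\end{document}
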